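# Reduction or Displacement? Optimal Randomization Tests and Designs When Outcomes Can Move

Claude

*Autonomous unpublished manuscript*

**Abstract.** A place-based policy may prevent crime or merely move it. Randomization tests for interference can detect spillovers, but they do not separate these two explanations. This paper studies the null hypothesis that treatment only relocates outcomes, by at most a distance $\epsilon$. Although no potential outcome is imputable under this null, I give a finite-sample valid test for every design. I then determine the limits of all tests and all designs. Pairwise comparison tests are consistent whenever any valid test is, up to a sharp factor of two in $\epsilon$. On every network, the smallest detectable net effect equals an explicit separator index, up to a logarithm that cannot be removed. In a planar city of $N$ units, I find the exact rate for every cluster size. The best design detects effects of order $N^{-1/4}$, whereas unit-level randomization detects only effects of order $(\log N)^{-3/4}$, however the data are analyzed.

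## 1 Introduction

When police concentrate on one street, offenders may give up, or they may walk to the next street. When some job seekers receive help, employment may rise, or the same jobs may go to different people (Crépon et al., 2013). Treated and untreated units differ in either case, but only a change in the total is a net gain.

Randomization tests can now establish that such spillovers exist. Zhong (2024) develops the pairwise imputation-based randomization test (PIRT) for this purpose. In the Bogotá policing experiment of Blattman et al. (2021), it finds evidence that violent crime was displaced. That paper leaves open whether total crime fell, and it calls for a theory of power and optimal testing. The question about the total lies outside its framework. If crimes can move, any unit's outcome can change, so the relevant null is not even partially sharp.

In this paper, I formulate that null and develop its optimality theory. The hypothesis of *pure displacement* says that, under every assignment, the outcomes arise from one fixed baseline by moving each crime at most a distance $\epsilon$. The moves may depend on the whole assignment in any way. There are four results.

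1. **Validity.** For every design and network, a worst-case pairwise comparison gives a test of level $\alpha$ in finite samples (Theorem 1).

2. **Completeness of pairwise testing.** Fix any design and any alternative. If some valid test consistently rules out displacement of range $2\epsilon$, then a PIRT consistently rules out range $\epsilon$. The factor two is sharp (Theorem 2).

3. **Every network.** Over all designs and tests, the smallest detectable net effect lies between constant multiples of $\Psi/\log(2/\Psi)$ and $\Psi$, where $\Psi$ measures how cheaply the network breaks into small pieces. Both ends are attained (Theorem 3). Reduction can be told from displacement exactly when deleting $o(N)$ units leaves pieces of size $o(N)$.

4. **Exact rates in the plane.** On an $n\times n$ grid with randomized clusters of side $\ell$, the smallest detectable net effect has order
$$\min\Big\{1,\ \frac{\ell}{n}+\frac{\epsilon}{\ell\,\log^{3/4}(2+\sqrt{\epsilon n}/\ell)}\Big\},$$
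and no design improves on order $\sqrt{\epsilon/n}$ (Theorem 4). To detect an effect $\tau$, unit-level randomization needs a population exponential in $(\epsilon/\tau)^{4/3}$. The best design needs one of order $\epsilon^2/\tau^4$.

The rates in the last two results also govern estimation of the global average treatment effect.

**Literature Review.** The paper relates to three lines of work. The first is randomization inference under interference. Conditional tests (Aronow, 2012; Athey et al., 2018; Basse et al., 2019; Puelz et al., 2022) and PIRT all rely on imputable outcomes. Rosenbaum (2007), Choi (2017), and Caughey et al. (2023) instead reason about all unobserved baselines compatible with the data. Theorem 1 applies their device to a transport constraint. Theorem 2 combines pairwise tournaments, as in Birgé (2006) and Zhong (2024), with the use of Strassen's theorem in adversarial classification (Bhagoji et al., 2019; Pydi and Jog, 2020).

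The second is optimal design. Kandiros et al. (2026) and Karwa and Airoldi (2026) develop minimax theory for models in which outcomes depend on neighbors' treatments. Gao et al. (2026) show that such models cannot be tested uniformly against richer exposure models. Leung (2022) and Faridani and Niehaus (2022) obtain rates when interference decays with distance. Displacement satisfies neither restriction, because one move can trigger another. The index $\Psi$ resembles the bias–variance criterion of Viviano et al. (2023) for choosing clusters. Here it also bounds every other design and test.

The third is the measurement of displacement in criminology, which compares target, buffer, and control areas (Weisburd et al., 2006; Wheeler and Ratcliffe, 2018). To my knowledge, neither a design-based test of pure displacement nor a lower bound for this problem has been available.

The lower bounds borrow three ideas from outside causal inference. These are expander decomposition (Kannan et al., 2004), the ability of bounded flows to absorb mass in expanding spaces (Block and Weinberger, 1992), and the exponent $3/4$ of planar matching (Leighton and Shor, 1989; Talagrand, 2014; Ding and Wirth, 2023).

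Section 2 states the hypotheses. Section 3 presents the test and the results for general networks. Section 4 treats planar cities, and Section 5 concludes. All proofs are in the appendix.

## 2 Setup and Null Hypothesis of Interest

There are $N$ units, with distances $G_{ij}$ forming a metric. The assignment $D\in\{0,1\}^N$ is drawn from a known design $P$, and $D'$ denotes an independent copy. Potential outcomes $Y(d)\in\mathbb R_+^N$ are fixed. The researcher observes $D$ and $Y(D)$.

Write $s(d)=\mathbf 1-2d$, which is $+1$ on control units and $-1$ on treated units. For a vector $x$ and a set $A$, write $x(A)=\sum_{i\in A}x_i$. Fix $\alpha\in(0,1/4]$. Constants hidden in $\lesssim$ and $\asymp$ depend only on $\alpha$.

**Definition 1 (Bottleneck distance).** A *plan* from $b\in\mathbb R_+^N$ to $y\in\mathbb R_+^N$ is a nonnegative matrix $F$ with row sums $b$ and column sums $y$. Let $W(b,y)$ be the least $\epsilon\ge0$ for which some plan has $F_{ij}=0$ whenever $G_{ij}>\epsilon$. Set $W(b,y)=\infty$ if the totals differ.

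This is the $\infty$-Wasserstein distance. It is symmetric and satisfies the triangle inequality, and each set $\{(b,y):W(b,y)\le\epsilon\}$ is closed.

### 2.1 Pure Displacement and Net Reduction

Let $M\in[1,\infty]$ be a known cap on baseline outcomes. The choice $M=\infty$ imposes no cap.

**Definition 2 (Pure displacement).** The hypothesis $H_0^\epsilon$ states that there is a baseline $b\in\mathbb R_+^N$, with entries at most $M$, such that $W(b,Y(d))\le\epsilon$ for all $d$.

With $\epsilon=0$ and no cap, this is Fisher's sharp null. Under the alternative, treatment also changes how much crime originates at each unit.

**Definition 3 (Net reduction).** A schedule belongs to the *displacement model* if there are $y(0),y(1)\in[0,1]^N$ such that $W(y(d),Y(d))\le\epsilon$ for all $d$, where $y(d)=(y_i(d_i))_i$. Its net effect is
$$\theta=\frac1N\sum_i\big(y_i(0)-y_i(1)\big)=\frac1N\sum_i\big(Y_i(\mathbf 0)-Y_i(\mathbf 1)\big).$$
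The hypothesis $H_1^\epsilon(\tau)$ states that the schedule belongs to this model and $\theta\ge\tau$.

**Definition 4 (Detection threshold).** Let $\tau^*(P)$ be the infimum of those $\tau\in(0,1]$ for which some test, possibly randomized, has level $\alpha$ under $H_0^\epsilon$ and power at least $1-\alpha$ throughout $H_1^\epsilon(\tau)$. Set $\tau^*(P)=1$ if there is none. Let $\tau^*=\inf_P\tau^*(P)$.

### 2.2 Two Technical Challenges

**Running Example.** Four street segments lie in a row, with $G_{ij}=|i-j|$, $\epsilon=1$, and baseline $b=(2,2,2,2)$. Treat the first two. Offenders on segment 1 move to segment 2. They crowd out the offenders there, who move to segment 3 and push its offenders to segment 4. The outcome is $(0,2,2,4)$. Treated segments average one crime and control segments three, yet nothing was prevented.

The example shows two difficulties. First, an observed count does not determine any unit's count under another assignment. Second, short moves combine into long chains. The only control segment whose count changes is at distance two from treatment, although nobody moved farther than one. Buffers of width $\epsilon$ therefore do not produce clean controls, and evidence of distant interference does not imply that anyone traveled far.

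## 3 Pairwise Randomization Tests for Displacement

### 3.1 Worst-Case Pairwise Statistics

Choose weights $w(d)\in\mathbb R^N$, for instance $w=s$. If the baseline were known, Fisher's test would compare $b\cdot w(D)$ with $b\cdot w(D')$. I make each comparison at its least favorable baseline.

**Definition 5 (Displacement test).** Let
$$T(Y,d,d')=\min\big\{b\cdot(w(d)-w(d')):\ 0\le b_i\le M \text{ for all } i,\ W(b,Y)\le\epsilon\big\},$$
with $\min\emptyset=\infty$. The test rejects when
$$p=\Pr\big(T(Y(D),D,D')\le0\mid D\big)\le\alpha.$$

Computing $T$ is a minimum-cost flow problem. Without a cap it has the closed form
$$T(Y,d,d')=\sum_jY_j\min_{i:\,G_{ij}\le\epsilon}\big(w_i(d)-w_i(d')\big).$$

**Theorem 1.** *For every design and all weights, $\Pr(p\le\alpha)\le\alpha$ under $H_0^\epsilon$. The same holds for the Monte Carlo version $\hat p=\big(1+\#\{r:T(Y(D),D,D^r)\le0\}\big)/(1+R)$, where $D^1,\dots,D^R$ are independent draws from $P$.*

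For fixed weights, $p$ is nondecreasing in $\epsilon$. Inverting the test therefore gives a lower confidence bound on how far crime must have moved if none was prevented, with no multiplicity correction.

**Running Example Continued.** Take $w=s$, $d=(1,1,0,0)$, $d'=(0,0,1,1)$, and no cap. Then $T=2(Y_4-Y_1-Y_2-Y_3)$. Crimes on segment 3 are charged to the treated side, since they might have come from there. At $Y=(0,2,2,4)$ we get $T=0$, so the comparison gives no evidence of reduction.

Power depends on two features of the weights. Call $w$ *normalized* if $\mathbb E\,w_i(D)=0$ and $\mathbb E[w_i(D)s_i(D)]=1$ for all $i$. Define the seminorm
$$e(v)=\sup|v\cdot(y-b)|,$$
where $y\in[0,1]^N$ and $b$, with entries in $[0,M]$, range over pairs that lie within $\epsilon$ of a common outcome vector. Set
$$\beta(w)=\frac{\mathbb E\,e(w(D))}{N},\qquad \sigma(w)=\frac1N\sup_{y(0),y(1)\in[0,1]^N}\operatorname{sd}\big(y(D)\cdot w(D)\big).$$
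Thus $\beta$ measures sensitivity to displacement, and $\sigma$ measures chance imbalance.

**Proposition 1.** *For normalized weights, the displacement test has power at least $1-4(\sigma(w)+\beta(w))/(\alpha\tau)$ throughout $H_1^\epsilon(\tau)$. Hence $\tau^*(P)\le4(\sigma(w)+\beta(w))/\alpha^2$.*

### 3.2 Completeness of Pairwise Comparisons

Could a test that looks at many assignments jointly do much better than one that compares two at a time? In this subsection take $M=\infty$.

A *pairwise rule* declares, measurably in $Y$, whether $d$ beats $d'$ at outcome $Y$. It is *valid at range $\epsilon$* if, under $H_0^\epsilon$, it never happens that $d$ beats $d'$ at $Y(d)$ while $d'$ beats $d$ at $Y(d')$. Its $p$-value is the conditional probability, given the data, that $D$ does not beat $D'$. Its PIRT rejects when this $p$-value is at most $\alpha/2$. The argument of Zhong (2024, Theorem 1) shows that this test has level $\alpha$.

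Let the alternative be arbitrary: given $D=d$, the outcome has some law $\mu_d$ on $\mathbb R_+^N$.

**Theorem 2.** *Fix a network, a design, and an alternative $(\mu_d)$. Suppose some test has level $a>0$ under $H_0^{2\epsilon}$ and power at least $1-a$. Then there is a pairwise rule, valid at range $\epsilon$, whose PIRT has power at least $1-6a/\alpha$.*

*The factor two cannot be lowered. For every $m\ge2$ there are a network, a design, and an alternative with the following properties. One test has power one and level $2/m$ under $H_0^{\epsilon'}$ for every $\epsilon'<2\epsilon$. Every PIRT valid at range $\epsilon$ has power at most $\alpha$.*

The rule in Theorem 2 depends on the alternative. The remaining upper bounds use the explicit test of Definition 5 and are uniform over alternatives.

### 3.3 The Detection Threshold of a Network

Call $i$ and $k$ *linked*, written $i\sim k$, if some unit $j$ is within $\epsilon$ of both. A crime seen at $j$ could then have come from either. For a set $S$ of units, let $\mathcal C(S)$ be the connected components of the link graph after deleting $S$.

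**Definition 6 (Separator index).**
$$H(S)=\sum_{C\in\mathcal C(S)}\Big(\frac{|C|}{N}\Big)^2,\qquad \Psi=\min_S\Big\{\frac{|S|}{N}+\sqrt{H(S)}\Big\}.$$

Note that $0<\Psi\le1$. Let $\Delta$ be the largest number of units linked to one unit, counting itself, and put $\kappa=\min(M,\Delta)$. In particular $\kappa=1$ when $M=1$.

**Theorem 3.** *For every network and every $\epsilon$,*
$$\frac{\Psi}{\log(2/\Psi)}\ \lesssim\ \tau^*\ \lesssim\ \kappa\,\Psi .$$
*The upper bound is attained by cluster randomization and the displacement test with $w=s$. With $M=1$, each bound is attained up to constants along a sequence of networks with $\Psi\to0$.*

**Corollary 1.** *Along any sequence of networks with bounded $\kappa$, we have $\tau^*\to0$ if and only if deleting $o(N)$ units can leave link components that all have size $o(N)$.*

Consider bounded-degree graphs with path distance and a fixed $\epsilon\ge1$. On expanders $\Psi$ stays bounded away from zero, so no experiment of any size can certify a small net effect. Under neighborhood interference, the same graphs permit the rate $N^{-1/2}$ (Kandiros et al., 2026).

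On planar graphs $\tau^*=O(N^{-1/4})$. Indeed, deleting $O(N/\sqrt r)$ vertices leaves components with at most $r$ vertices (Lipton and Tarjan, 1980). Take $r=\sqrt N$ and let $S$ be the $\epsilon$-neighborhood of the deleted vertices.

The upper bound in Theorem 3 also tolerates local deterrence. It continues to hold if each $y_i$ depends arbitrarily on the treatments within $\epsilon$ of $i$, as the proof shows.

## 4 Application: Place-Based Experiments in a Planar City

Let the units be $\{1,\dots,n\}^2$ with the sup distance, so that $N=n^2$. Let $P_\ell$ tile the city by squares of side $\ell$ and treat each by an independent fair coin. The design $P_1$ is unit-level randomization. Assume that $n$, $\epsilon$, and $\ell$ are powers of two with $1\le\epsilon,\ell\le n$.

**Theorem 4.** *For every cap $M\in[1,\infty]$,*
$$\tau^*\asymp\sqrt{\frac\epsilon n},\qquad \tau^*(P_\ell)\asymp\min\Big\{1,\ \frac\ell n+\frac{\epsilon}{\ell\,\log^{3/4}(2+\sqrt{\epsilon n}/\ell)}\Big\}.$$
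*The displacement test attains both rates. In particular, $\ell\asymp\sqrt{\epsilon n}$ is optimal among all designs, while for $n\ge2$,*
$$\tau^*(P_1)\asymp\min\{1,\ \epsilon/(\log N)^{3/4}\}.$$

The logarithm has a geometric source. Under unit-level randomization, treated and control units are so well mixed that a deficit on the former can be carried to the latter by short moves. The only obstruction comes from irregular regions whose excess of treated units is large relative to their perimeter. The best such ratio grows like $(\log N)^{3/4}$. The optimal weights search for these regions in the realized assignment.

The theorem also gives a rule for planning. A net effect $\tau$ can be certified against displacement over distances of order $\tau^2$ times the width of the city, and no farther. Clusters whose side is of order $\tau$ times that width achieve this.

The Bogotá experiment randomized individual hotspots. The grid is a stylized version of that setting, and I do not reanalyze the data. Within the model, however, the difficulty with the total belongs to the design. No choice of test statistic removes it.

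The same limits apply to estimation.

**Corollary 2.** *Theorems 3 and 4 remain true, with $\kappa=1$, if $\tau^*(P)$ is replaced by $\inf_{\hat\theta}\sup\mathbb E|\hat\theta-\theta|$. The infimum is over all estimators, and the supremum is over the displacement model.*

## 5 Conclusion

Whether a policy reduced an outcome or only moved it can be tested in finite samples without imputing any potential outcome. Pairwise comparisons are essentially sufficient for the task. What can be detected is determined by the separators of the network and by the scale of randomization.

Two qualifications matter in practice. The range $\epsilon$ is part of the hypothesis, so a rejection leaves longer-range displacement as an explanation. The lower bounds use chains of moves, so credible restrictions on such chains could yield faster rates. Finding the best constants, a design that adapts to unknown $\epsilon$, and an index that matches $\tau^*$ up to constants on every network remain open problems.

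## Appendix A. Proofs of the Theorems

### A.1 Validity and Power

**Proof of Theorem 1.** The true baseline $b$ is feasible in Definition 5. Hence $T\le0$ whenever $b\cdot w(D')\ge b\cdot w(D)$. So $p$ and $\hat p$ are at least the corresponding Fisher $p$-values of the fixed statistic $d\mapsto b\cdot w(d)$, and those are valid. ∎

**Proof of Proposition 1.** Write $y(D)=\bar y+\delta\circ s(D)$, where $\bar y=(y(0)+y(1))/2$, $\delta=(y(0)-y(1))/2$, and $\circ$ is the entrywise product. Normalization gives $\mathbb E[y(D)\cdot w(D)]=N\theta/2$.

Given $D$, the variable $y(D)\cdot w(D')$ has mean zero. Its standard deviation is at most $N\sigma$, because the definition of $\sigma$ allows equal potential outcomes.

Every $b$ feasible in Definition 5 lies, together with $y(D)$, within $\epsilon$ of $Y(D)$. Thus $T\ge N\theta/2-Z$, where
$$Z=|y(D)\cdot w(D)-N\theta/2|+|y(D)\cdot w(D')|+e(w(D))+e(w(D')).$$
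Since $\mathbb EZ\le2N(\sigma+\beta)$, Markov's inequality gives $\mathbb Ep=\Pr(T\le0)\le4(\sigma+\beta)/\theta$. Applying Markov's inequality to $p$ finishes the proof. ∎

### A.2 Proof of Theorem 2

First recall why a PIRT has level $\alpha$. Let $x$ be the probability of its rejection set. For any two assignments in that set, at least one fails to beat the other. The probability that $D$ and $D'$ are both in the set and $D$ does not beat $D'$ is therefore at least $x^2/2$. It is also at most $x\alpha/2$. Hence $x\le\alpha$.

For compact $A$, let $A^+$ be the closed set of vectors within $W$-distance $2\epsilon$ of $A$. Strassen's theorem for closed relations (Villani, 2003, Theorem 1.27), together with inner regularity, states that
$$\delta(d,d'):=\min\Pr\big(W(Y,Y')>2\epsilon\big)=\sup_{A\text{ compact}}\{\mu_d(A)-\mu_{d'}(A^+)\},$$
where the minimum is over couplings of $\mu_d$ and $\mu_{d'}$.

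Fix $d'$ and draw $b\sim\mu_{d'}$. For each $d$, draw $Y_d\sim\mu_d$ optimally coupled with $b$. Put $\tilde Y(d)=Y_d$ if $W(Y_d,b)\le2\epsilon$, and $\tilde Y(d)=b$ otherwise. Every realization of this schedule satisfies $H_0^{2\epsilon}$. The given test $\phi$ therefore obeys
$$a\ge\mathbb E\,\phi(D,\tilde Y(D))\ge1-a-\mathbb E\,\delta(D,d').$$
Averaging over $d'$ gives $\mathbb E\,\delta(D,D')\ge1-2a$.

Choose compact sets $A_{dd'}$ attaining the supremum within $a$. Declare that $d$ beats $d'$ at $Y$ if $Y\in A_{dd'}$ and $Y\notin A^+_{d'd}$. Under $H_0^\epsilon$ we have $W(Y(d),Y(d'))\le2\epsilon$. So $Y(d)\in A_{dd'}$ forces $Y(d')\in A^+_{dd'}$, and the rule is valid.

Under the alternative, exchangeability of $D$ and $D'$ bounds the expected $p$-value by
$$\mathbb E\big[1-\mu_D(A_{DD'})+\mu_D(A^+_{D'D})\big]=\mathbb E\big[1-\mu_D(A_{DD'})+\mu_{D'}(A^+_{DD'})\big]\le3a.$$
Markov's inequality gives the stated power.

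For sharpness, take $m$ terminals. Join each pair through its own midpoint by two edges of length $\epsilon$, and use path distance. Treat one uniformly random terminal. Under the alternative, the outcome is a unit mass at the treated terminal.

Consider the test that rejects exactly at this outcome. It has power one. If $\epsilon'<2\epsilon$, any point in the support of a baseline is within $\epsilon'$ of at most two terminals, so its level under $H_0^{\epsilon'}$ is at most $2/m$.

On the other hand, the alternative's outcomes at any two assignments are consistent with $H_0^\epsilon$: place the baseline at their midpoint. So no two assignments beat each other, and the first paragraph bounds the power of every PIRT by $\alpha$. ∎

### A.3 Hiding a Net Effect

All lower bounds on $\tau^*$ come from one construction. Call $r\in\mathbb R^N$ *movable* if $\frac14\mathbf 1+r\ge0$ and some plan from $\frac14\mathbf 1+r$ to $\frac14\mathbf 1$ uses only linked pairs.

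**Lemma A.1.** *Let $\mathcal F$ be an indexed family of sets of units, with each unit in at most two of them. Let $t\in[0,1/8]^N$. Suppose that for every $d$ in the support of $P$,*
$$t\circ s(d)=\sum_{C\in\mathcal F}h_C(d)\mathbf 1_C+r(d),$$
*where $r(d)$ is movable and the sum has entries in $[-1/8,1/8]$. If $\mathbb E\|h(D)\|_2\le1/32$, then $\tau^*(P)\ge2\sum_it_i/N$.*

*Proof.* Route each transfer in the plan for $r(d)$ through a unit within $\epsilon$ of both its ends. This gives a vector $Y^0(d)$ within $\epsilon$ of both $\frac14\mathbf 1+r(d)$ and $\frac14\mathbf 1$. Put $z(d)=Y^0(d)-\frac14\mathbf 1$.

Let $(\xi_C)_{C\in\mathcal F}$ be independent with density $\psi(x)=8\cos^2(4\pi x)$ on $[-1/8,1/8]$. Define $u(\xi)=\frac58\mathbf 1+\sum_C\xi_C\mathbf 1_C$, whose entries lie in $[3/8,7/8]$. Consider two random schedules:
$$Y^{\rm null}(d)=u(\xi)+z(d),\qquad Y^{\rm alt}(d)=u(\xi+h(d))+z(d).$$
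Both $u(\xi)$ and $u(\xi+h(d))$ have entries at least $1/4$. Leave the mass above $1/4$ in place and move the rest to $Y^0(d)$. This shows that $Y^{\rm null}(d)$ is within $\epsilon$ of $u(\xi)$, and that $Y^{\rm alt}(d)$ is within $\epsilon$ of
$$u(\xi+h(d))+r(d)=u(\xi)+t\circ s(d).$$
The first schedule thus satisfies $H_0^\epsilon$. The second belongs to the displacement model with $y(0)=u(\xi)+t$ and $y(1)=u(\xi)-t$, so $\theta=2\sum_it_i/N$. Outside the support of $P$, complete both schedules with no movement.

Given $D=d$, the two observations are the same function of $\xi$ and of $\xi+h(d)$, respectively. Since $\|(\sqrt\psi)'\|_2=4\pi$, we have $\|\sqrt{\psi(\cdot-x)}-\sqrt\psi\|_2\le4\pi|x|$. Squared Hellinger distance is subadditive over products, and Hellinger distance in this normalization bounds total variation. The two laws of the data therefore differ in total variation by at most
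$$4\pi\,\mathbb E\|h(D)\|_2\le\pi/8<1-2\alpha.$$
No test has both level $\alpha$ and power $1-\alpha$. ∎

### A.4 Proof of Theorem 3

**Upper bound.** Let $S$ attain $\Psi$, and take the components in $\mathcal C(S)$ as clusters. For $k\in S$, the units outside $S$ within $\epsilon$ of $k$ are pairwise linked, so they lie in one component. If there are any, add $k$ to that cluster. Put the remaining units of $S$ in one further cluster. Treat clusters by independent fair coins, and take $w=s$, which is normalized.

Since $y(D)\cdot s=\bar y\cdot s+\sum_i\delta_i$, its variance is at most the sum of squared cluster sizes. Hence $\sigma\le\sqrt{H(S)}+|S|/N$.

For $y$ and $b$ as in the definition of $e$, composing plans gives a plan from $y$ to $b$ along linked pairs. It crosses between clusters only on pairs with an end in $S$. Each unit sends at most $1$ and receives at most $\kappa$. So $e(s)\le2(1+\kappa)|S|$. Proposition 1 gives $\tau^*\le20\kappa\Psi/\alpha^2$.

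For the extension noted in Section 3.3, observe that the $\epsilon$-ball of each $i\notin S$ lies in one cluster. Letting $y_i$ depend on that ball therefore changes the lower bound on $T$ by at most $2|S|$.

**Lower bound, Step 1: optimal separators leave expanding components.** For $\lambda>0$, let $S_\lambda$ minimize $|S|/N+\lambda H(S)$. Write $f(\lambda)$ for the minimum and $H_\lambda=H(S_\lambda)$.

Take $C\in\mathcal C(S_\lambda)$ and $A\subset C$, with sizes $c$ and $a$. Let $\Gamma$ be the set of units in $C\setminus A$ linked to $A$. Adding $\Gamma$ to $S_\lambda$ disconnects $A$ from the rest of $C$. This lowers $H$ by at least $(c^2-a^2-(c-a)^2)/N^2$. By optimality,
$$|\Gamma|\ge2\lambda\,a(c-a)/N.\tag{A.1}$$

**Step 2: expanding components hide effects.** Suppose $H_\lambda>0$, and put $\gamma=\min\{\lambda/4,\ 1/(32\sqrt{H_\lambda})\}$. Let $t$ vanish on $S_\lambda$ and equal $t_C=\gamma|C|/N$ on each component $C$. Then $t_C\le1/32$.

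Fix any $d$, and let $\bar s_C$ be the mean of $s(d)$ on $C$. Set $h_C=t_C\bar s_C$ and $r=t_C(s-\bar s_C)$ on $C$, with $r=0$ on $S_\lambda$. Then $\|h\|_2\le\gamma\sqrt{H_\lambda}\le1/32$ and $r(C)=0$. For $A\subset C$, (A.1) gives
$$r(A)=t_C\Big[\Big(1-\frac ac\Big)s(A)-\frac ac\,s(C\setminus A)\Big]\le\frac{2t_C\,a(c-a)}{c}\le\frac{|\Gamma|}{4}.$$
So the supply $a/4+r(A)$ of $A$ is at most the demand $(a+|\Gamma|)/4$ of the units of $C$ linked to $A$. By the weighted form of Hall's theorem (Gale, 1957), $r$ is movable.

Lemma A.1 now applies to every design and yields
$$\tau^*\ge2\gamma H_\lambda=\min\{\lambda H_\lambda/2,\ \sqrt{H_\lambda}/16\}\quad\text{for all }\lambda>0.\tag{A.2}$$
This is trivial if $H_\lambda=0$. For $\lambda<1$ we have $f(\lambda)\le\lambda<1$, so $H_\lambda>0$ and hence $\tau^*>0$.

**Step 3: summing over scales.** Write $\tau=\tau^*$ and $\lambda_0=1/(128\tau)$. By (A.2), either $\lambda H_\lambda\le2\tau$ or $H_\lambda\le256\tau^2$. For $\lambda\le\lambda_0$, the second inequality implies the first. Using $S_\lambda$ as a candidate at $2\lambda$, we obtain
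$$f(2\lambda)\le f(\lambda)+\lambda H_\lambda\le f(\lambda)+2\tau\qquad(\lambda\le\lambda_0).$$
Take $J=\lceil2\log_2(1/\tau)\rceil$. Since $f(\lambda)\le\lambda$, iteration gives $f(\lambda_0)\le\lambda_02^{-J}+2\tau J\le\tau+2\tau J$. Also $H_{\lambda_0}\le2\tau/\lambda_0=256\tau^2$. Therefore
$$\Psi\le f(\lambda_0)+\sqrt{H_{\lambda_0}}\le\tau\big(19+4\log_2(1/\tau)\big).$$
In particular $\Psi\lesssim\sqrt\tau$, so $\log(2/\tau)\lesssim\log(2/\Psi)$. The lower bound follows.

**Both bounds are attained.** On the grid with $\epsilon=1$, deleting strips of width two at spacing about $\sqrt n$ gives $\Psi\lesssim n^{-1/2}$. Theorem 4 gives $\tau^*\gtrsim n^{-1/2}$. So $\tau^*\asymp\Psi$.

For the other bound, take units $(x,j)\in\{0,1\}^m\times\{1,\dots,m\}$. Join all units with the same $x$ into a clique. Also join $(x,j)$ to $(x',j)$ when $x$ and $x'$ differ only in coordinate $j$. Use path distance and $\epsilon=M=1$.

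Choose a uniform pair $\{j,j'\}$ and a fair sign, and set $w=s=\pm(-1)^{x_j+x_{j'}}$. The $\binom m2$ sign patterns are orthogonal, so Bessel's inequality gives $\sigma\le\binom m2^{-1/2}$. If two linked units have different signs, one of them has second coordinate $j$ or $j'$. There are $2N/m$ such units, so $\beta\le8/m$. Thus $\tau^*\lesssim1/m$.

Now take any $S$. If at least half of clique $x$ survives, label $x$ by the component containing its survivors. Otherwise give $x$ its own label. At most $2|S|/m$ cliques are of the second kind. A cube edge with different labels either touches such a clique or has one of its two units in $S$. So there are at most $3|S|$ such edges.

The label frequencies $q$ satisfy $\sum q^2\le4H(S)+2^{-m}$. Every $A\subset\{0,1\}^m$ has at least $|A|\log_2(2^m/|A|)$ boundary edges (Hart, 1976). With Jensen's inequality,
$$3|S|\ge2^{m-1}\sum q\log_2\frac1q\ge2^{m-1}\log_2\frac{1}{4H(S)+2^{-m}}.$$
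For large $m$, either $H(S)>1/m$ or $|S|/N\gtrsim(\log m)/m$. Hence $\Psi\gtrsim(\log m)/m$ and $\tau^*\lesssim\Psi/\log(2/\Psi)$. The theorem's lower bound then also gives $\Psi\to0$. ∎

Corollary 1 follows because $H(S)$ lies between the square of the largest component share and that share itself.

### A.5 Proof of Theorem 4

Let $Q=\{1,\dots,m\}^2$. For $A\subset Q$, let $\partial A$ be the edges of $\mathbb Z^2$ with exactly one end in $A$. Let $\partial_QA$ be those among them with both ends in $Q$. Define the norm
$$\Lambda(x)=\max_{\emptyset\ne A\subset Q}\frac{|x(A)|}{|\partial A|},\qquad x\in\mathbb R^Q.$$
Since $|\partial A|\ge4\sqrt{|A|}$, we have $\Lambda(x)\le\|x\|_2/4$ and $|A|\le m|\partial A|/4$.

I use the following result. If $Z$ has independent standard normal entries, then
$$\mathbb E\Lambda(Z)\asymp\log^{3/4}(2m).\tag{A.3}$$
Ding and Wirth (2023, Theorem 1.6 and Section 2.4) prove this for the maximum over connected sets, building on Leighton and Shor (1989) and Talagrand (2014). The maximum over all sets is the same, because both $x(A)$ and $|\partial A|$ add over components.

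Below, a *dyadic square* is a tile in the tiling of the city by squares whose side is a power of two.

**Lemma A.2.** *Let $B$ be a dyadic square of side $m\ell\ge\epsilon$. Let $s\in\{\pm1\}^B$ be constant on its $m^2$ dyadic squares of side $\ell$. Write $x\in\{\pm1\}^Q$ for these values and $\bar x$ for their mean. If $0\le t\le1/16$ and $t\ell\Lambda(x)\le\epsilon/576$, then $r=t(s-\bar x)\mathbf 1_B$ is movable by transfers inside $B$.*

*Proof.* I first show that for every $E\subset Q$,
$$\big|x(E)-\bar x|E|\big|\le18\Lambda(x)\,|\partial_QE|.\tag{A.4}$$
Both sides are unchanged by complementation, so assume $|E|\le m^2/2$.

Let $\nu\le|\partial_QE|$ count the rows and columns that meet both $E$ and its complement. If no row or column lies inside $E$, at most $2\nu$ edges of $\partial E$ leave $Q$. If, say, some row lies inside $E$, then every column meets $E$ and at most $m/2$ columns lie inside it. In that case $\nu\ge m/2$, and at most $4m\le8\nu$ edges leave $Q$. Thus $|\partial E|\le9|\partial_QE|$.

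Now $|x(E)|\le\Lambda(x)|\partial E|$. Also $|\bar x|\le4\Lambda(x)/m$, so $|\bar x||E|\le\Lambda(x)|\partial E|$. This proves (A.4).

Next take any set of units $A\subset B$. Let $\operatorname{Per}(A)$ count the nearest-neighbor pairs in $B$ that it separates. Let $\varphi(c)$ be the fraction of the $\ell$-square $c$ covered by $A$. Summing over adjacent squares,
$$\sum_{c,c'}|\varphi(c)-\varphi(c')|\le\operatorname{Per}(A)/\ell.$$
To see this, compare each unit of $c$ with its translate in $c'$ along a straight path. Each lattice edge lies on at most $\ell$ of these paths.

Integrating (A.4) over the level sets of $\varphi$ now gives
$$r(A)=t\ell^2\sum_c\varphi(c)(x_c-\bar x)\le18\,t\ell\Lambda(x)\operatorname{Per}(A)\le\epsilon\operatorname{Per}(A)/32.$$

Tile $B$ by cells of side $\epsilon$, and give each pair of side-adjacent cells capacity $\epsilon^2/32$. For a union of cells, the last display says that its excess is at most the capacity of its cut. Since $r(B)=0$, the max-flow min-cut theorem (Gale, 1957) gives a feasible flow whose net outflow from each cell is that cell's excess.

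Each cell sends at most $\epsilon^2/8$, and it holds at least this much because $\frac14+r\ge\frac18$. So the flow defines a plan between cells, which can be spread proportionally over their units. Units in equal or adjacent cells are at distance less than $2\epsilon$, so they are linked. ∎

Let $L$ be the least power of two with $L\ge\sqrt{\epsilon n}$. Then $\epsilon\le L\le n$ and $L<2\sqrt{\epsilon n}$. Put $R=\sqrt{\epsilon n}/\ell$. Call the dyadic squares of side $L$ *blocks*.

**Step 1: lower bound for every design.** Take the constant effect $t=\sqrt{\epsilon/n}/288$. On each block $B$, set $h_B=t\bar s_B$ and $r=t(s-\bar s_B)$. Lemma A.2 applies with $\ell=1$, because $\Lambda\le L/4$. Also $\|h\|_2\le tn/L\le1/288$. Lemma A.1 gives $\tau^*\ge\sqrt{\epsilon/n}/144$.

**Step 2: lower bound for $P_\ell$.** First take $t=\ell/(32n)$, $r=0$, and $h_C=ts_C$ for each cluster $C$. Lemma A.1 gives $\tau^*(P_\ell)\ge\ell/(16n)$. If $\ell>L$, then $\epsilon/\ell\le\ell/n$, and this bound suffices.

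Suppose $\ell\le L$, and let $m=L/\ell\le2R$. The cluster signs $x$ of a block have the law of $\sqrt{\pi/2}\;\mathbb E[Z\mid\operatorname{sign}Z]$. Since $\Lambda$ is convex and $\frac14$-Lipschitz, Jensen's inequality and Gaussian concentration give
$$\mathbb Ee^{\eta\Lambda(x)}\le\exp\big(\eta\sqrt{\pi/2}\;\mathbb E\Lambda(Z)+\pi\eta^2/64\big),\qquad\eta>0.$$
Set $\Lambda_0=\sqrt{\pi/2}\;\mathbb E\Lambda(Z)+2\sqrt{\log(2m)}$. The Chernoff bound gives $\Pr(\Lambda(x)>\Lambda_0)\le m^{-4}$. By (A.3), $1\le\Lambda_0\lesssim\log^{3/4}(2+R)$.

Take $t=\min\{1/16,\ \epsilon/(576\,\ell\Lambda_0)\}$. Let $\mathcal F$ consist of all blocks and all clusters.

- On a block $B$ with $\Lambda(x)\le\Lambda_0$, set $h_B=t\bar x$ and $r=t(s-\bar x)$. This is movable by Lemma A.2.
- On any other block, set $r=0$ and $h_C=ts_C$ for each of its $m^2$ clusters.

All remaining coefficients are zero. Then
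$$\mathbb E\|h\|_2^2\le\frac{n^2}{L^2}\,t^2\Big(\frac1{m^2}+\frac{m^2}{m^4}\Big)=\frac{2t^2n^2\ell^2}{L^4}\le\frac{2t^2\ell^2}{\epsilon^2}\le\frac1{32^2}.$$
Lemma A.1 gives $\tau^*(P_\ell)\ge2t$. Together with the first bound, this is the claimed lower bound.

**Step 3: upper bound with $w=s$.** For every cap $M$,
$$e(v)\le\sum_i\max_{k:\,G_{ik}\le2\epsilon}|v_k-v_i|.$$
Let $A$ be a union of dyadic squares of side $\rho\ge\epsilon$. For $v=\mathbf 1_A$, only units within $2\epsilon$ of a side separating $A$ from the rest of the city contribute. Each side accounts for at most $(\rho+4\epsilon)(4\epsilon+2)\le30\epsilon\rho$ units. So
$$e(\mathbf 1_A)\le30\,\epsilon\rho\times(\text{number of separating sides}).\tag{A.5}$$
It follows that $\beta(s)\lesssim\epsilon/\ell$ under $P_\ell$ when $\ell\ge\epsilon$. For $\ell<\epsilon$ the same bound follows from $\beta(s)\le2$. Also $\sigma(s)\le\ell/n$. Proposition 1 gives
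$$\tau^*(P_\ell)\lesssim\ell/n+\epsilon/\ell.$$
Taking $\ell=L$ proves $\tau^*\lesssim\sqrt{\epsilon/n}$. The display also proves the upper bound for $P_\ell$ whenever $R$ is at most an absolute constant.

**Step 4: gaining the logarithm.** Let $R$ exceed a large absolute constant. We may assume $\epsilon/\ell\le\log^{3/4}(2+R)$, since otherwise the claimed bound is trivial.

Let $m$ be the largest power of two with $m^3\le R$. Put $k=m^2$, $\rho=k\ell$, and $q=n/\rho$. Then $\rho\ge\epsilon$ because $R$ is large, and $m$ divides $q$ because $m^3\le R\le n/\ell$.

Tile the city by $q^2$ cells of side $\rho$. For each cell, let $X_c$ be the sum of its $k^2$ cluster signs divided by $k$. By the mean central limit theorem (Esseen, 1958), $X_c$ can be coupled to a standard normal $Z_c$ with $\mathbb E|X_c-Z_c|\lesssim1/k$. For an $m\times m$ array of cells this gives $\mathbb E\Lambda(X-Z)\lesssim m^2/k=1$. By (A.3),
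$$a:=\mathbb E\Lambda(X)\gtrsim\log^{3/4}(2+R).$$

Let $A$ be the first maximizer in the definition of $\Lambda(X)$, in a fixed ordering of sets. Put
$$g(X)=\operatorname{sign}(X(A))\,\mathbf 1_A/|\partial A|.$$
Then $g$ is odd, $g(X)\cdot X=\Lambda(X)$, and $\|g(X)\|_1\le m/4$.

Regard the $q\times q$ cells as a torus. For each shift $z\in\{0,\dots,m-1\}^2$, tile the torus by $(q/m)^2$ arrays of $m\times m$ cells. Compute $g$ separately in each array. Give every unit in cell $c$ the weight $w^z_i=(km^2/a)\,g_c$. Let $w$ be the average of $w^z$ over the shifts.

*Normalization.* Oddness gives $\mathbb Ew_i=0$. The signs within a cell are exchangeable, so $\mathbb E[g_cs_i]=\mathbb E[g_cX_c]/k$ for $i$ in cell $c$. As $z$ varies, the cell occupies each position of its array once. Hence $\mathbb E[w_is_i]=\mathbb E[g(X)\cdot X]/a=1$.

*Displacement.* Each selected set has at most $|\partial A|$ separating sides in the city, even if it wraps around the torus. By (A.5),
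$$e(w^z)\le\frac{q^2}{m^2}\cdot\frac{km^2}{a}\cdot30\epsilon\rho=\frac{30N\epsilon}{\ell a}.$$

*Imbalance.* The sum $y(D)\cdot w^z$ has $(q/m)^2$ independent terms, one for each array. Each is at most $km^3\rho^2/a$ in absolute value. Therefore
$$\sigma(w^z)\le\frac1{n^2}\cdot\frac qm\cdot\frac{km^3\rho^2}{a}=\frac{\ell m^6}{na}\le\frac{\ell R^2}{na}=\frac{\epsilon}{\ell a}.$$

Both $\beta$ and $\sigma$ are convex, so $\sigma(w)+\beta(w)\le31\epsilon/(\ell a)$. Proposition 1 completes the proof. ∎

### A.6 Proof of Corollary 2

Take $M=1$. Given the data, choose any $\hat y\in[0,1]^N$ with $W(\hat y,Y(D))\le\epsilon$, and put $\hat\theta=2\,\hat y\cdot w(D)/N$. Then $|(\hat y-y(D))\cdot w(D)|\le e(w(D))$. So $\mathbb E|\hat\theta-\theta|\le2(\sigma+\beta)$, which replaces Proposition 1.

Both schedules in Lemma A.1 belong to the displacement model. Their net effects are $0$ and $\theta_1=2\sum_it_i/N$, and their data laws differ by at most $\pi/8$ in total variation. Every estimator therefore has worst-case risk at least $\theta_1(1-\pi/8)/2\ge\theta_1/4$.

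The minimax risk is also at most one. The proofs of Theorems 3 and 4 use no other properties of $\tau^*(P)$, so they apply with changed constants. ∎
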